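\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kds}{\textsc{$k$-Dominating Set}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cl}{cl}

\title{The twin-width threshold for polynomial kernels\\ of Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Kim, Reinald, Thomass\'e, and Watrigant ruled out a polynomial kernel for \kds{} on graphs of twin-width at most~4, assuming $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. We determine the exact threshold. The lower bound holds at twin-width~3, even with a 3-sequence in the input, and also for the connected and total variants. In fact the three problems are WK[1]-hard, and \kds{} given with a $d$-sequence is WK[1]-complete for every $d\ge3$.

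On graphs of twin-width at most~2, we solve the three problems in polynomial time \emph{without} a contraction sequence. To do so, we compute a branch decomposition of bounded mim-width from the graph alone. A recent algorithm of Bonnet and Chang needs a 2-sequence for this task.
\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph are \emph{homogeneous} if all or none of the possible edges between them are present. Given a partition of the vertex set, join two parts by a \emph{red edge} when they are not homogeneous. A \emph{$d$-sequence} of an $n$-vertex graph is a list of partitions $\cP_n,\dots,\cP_1$ that starts with the singletons, merges two parts at each step, and keeps all red degrees at most~$d$. The least such $d$ is the \emph{twin-width}~\cite{tww1}.

When a $d$-sequence is provided, \kds{} can be solved in time $2^{O_d(k)}n$~\cite{tww3}. Bonnet, Kim, Reinald, Thomass\'e, and Watrigant~\cite{source} showed that it has no polynomial kernel for $d=4$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. They reached the same conclusion for the connected and total variants with an unspecified constant in place of~4, and observed that the problem is easy for $d=1$.

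Two recent papers of Bonnet and Chang concern the values in between. The first shows that \textsc{Dominating Set} is NP-hard at twin-width~3~\cite{BC3}. Its instances have no $K_{3,3}$ subgraph, so they do admit a polynomial kernel~\cite{PRS}. The second turns a 2-sequence into a branch decomposition of mim-width at most~8, which gives a polynomial-time algorithm \emph{if a 2-sequence is part of the input}~\cite{BC2}. It is not known how to find such a sequence efficiently. Two questions thus remained: whether there is a polynomial kernel at twin-width~3, and what happens at twin-width~2 when only the graph is given.

\paragraph{Our results.} We answer both questions.

\begin{theorem}\label{thm:hard}
\kds{}, \textsc{Connected $k$-Dominating Set}, and \textsc{Total $k$-Dominating Set} are $\mathrm{WK}[1]$-hard on graphs given with a 3-sequence. None of them has a polynomial kernel on these inputs, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
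\end{theorem}

WK[1]-hard problems are conjectured not to have polynomial \emph{Turing} kernels either~\cite{HKSWW}, a conclusion that an OR-composition does not provide. For \kds{} this classification is exact.

\begin{theorem}\label{thm:complete}
For every fixed $d\ge3$, \kds{} on graphs given with a $d$-sequence is $\mathrm{WK}[1]$-complete.
\end{theorem}

Our most technical result removes the need for a witness at twin-width~2.

\begin{theorem}\label{thm:two}
There are a constant $K$ and a polynomial-time algorithm that, given only a graph of twin-width at most~2, outputs a branch decomposition of mim-width at most~$K$.
\end{theorem}

The three domination problems are therefore polynomial-time solvable on graphs of twin-width at most~2. So are \textsc{Independent Set}, \textsc{Feedback Vertex Set}, and \textsc{$q$-Coloring} for fixed~$q$, for which the algorithms of~\cite{tww3,BC2} also require a 2-sequence. The constant $K$ and the exponent are large, and the algorithm does not decide whether the twin-width is at most~2.

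\begin{corollary}
Assume $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. Each of the three domination problems has a polynomial kernel on graphs of twin-width at most $d$ if and only if $d\le2$. This holds whether or not a $d$-sequence is given.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
twin-width & previously & this paper\\
\midrule
at most 2 & in P given a 2-sequence~\cite{BC2} & \textbf{in P from the graph alone}\\
at most 3 & NP-hard~\cite{BC3} & \textbf{no polynomial kernel, WK[1]-complete}\\
at most $d$, $d\ge4$ & no polynomial kernel~\cite{source} & \textbf{WK[1]-complete}\\
\bottomrule
\end{tabular}
\caption{The status of \kds. In the last two rows a sequence is given.}
\end{table}

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$.

\subsection{Graph theory}

Graphs are finite and simple, and $V$ is the vertex set of the graph at hand. We set $\adj(x,y)=1$ if $xy$ is an edge, and $\adj(x,y)=0$ otherwise. The \emph{trace} of $v$ on $Z$ is $N(v)\cap Z$, and $v$ is \emph{mixed} on $Z$ if this trace is neither $\emptyset$ nor $Z$. We say that $X$ \emph{has $c$ traces on} $Z$ if its vertices have at most $c$ distinct traces on $Z$. In that case $Z$ has $2^c$ traces on $X$. A set is \emph{$c$-definable} if membership in it depends only on the trace on some set of at most $c$ vertices. For fixed $c$, these sets can be listed in polynomial time.

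For disjoint sets $A,B$, let $\mim(A,B)$ be the largest size of an induced matching in the bipartite graph formed by the edges between $A$ and $B$. Let $\mim(A)=\mim(A,V\setminus A)$. For $L\subseteq C$ we have
\begin{equation}\label{eq:sub}
\mim(L)\le\mim(C)+\mim(L,C\setminus L).
\end{equation}
We view a \emph{branch decomposition} as a rooted binary tree with leaf set $V$, and identify a node with the set $X$ of leaves below it. Its \emph{mim-width} is the maximum of $\mim(X)$ over the nodes.

\begin{theorem}[\cite{BV,BTV,BK}]
Given a branch decomposition of mim-width bounded by a constant, one can solve in polynomial time \textsc{Dominating Set}, its connected and total variants, \textsc{Independent Set}, \textsc{Feedback Vertex Set}, and \textsc{$q$-Coloring} for fixed~$q$.
\end{theorem}

Here a dominating set is \emph{connected} if it induces a connected graph, and \emph{total} if every vertex has a neighbor in it.

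\subsection{Contraction sequences}

The \emph{trigraph} of a partition has the parts as vertices, the red edges defined above, and a black edge between any two parts that are complete to each other. It determines the trigraph of every coarser partition. If a trigraph can be contracted to one vertex with red degree at most $d$, then so can its induced subtrigraphs~\cite{tww1}.

\subsection{Kernels and the class WK[1]}

A \emph{polynomial parameter transformation} (PPT) is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. We use the following facts.

\begin{theorem}[\cite{DLS,HKSWW}]\label{thm:known}
\textsc{Set Cover} parameterized by the size of the universe is $\mathrm{WK}[1]$-complete under PPTs. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, it has no PPT to a problem in NP with a polynomial kernel. Deciding whether a given nondeterministic Turing machine with binary alphabet can halt on the empty input within $k$ steps, parameterized by $k$, is $\mathrm{WK}[1]$-complete.
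\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:outline} outlines the lower bound, which is proved in Sections~\ref{sec:tailored} and~\ref{sec:reduction}. Section~\ref{sec:member} proves Theorem~\ref{thm:complete}. Section~\ref{sec:two} proves Theorem~\ref{thm:two} and is independent of the other proofs.

\section{Outline of the lower bound}\label{sec:outline}

We have to choose a few sets among exponentially many, with a budget polynomial in the size of the universe. As in~\cite{source}, a choice is carried by columns of vertices linked by half-graphs. A path of half-graphs only forces the chosen indices to be nondecreasing, and in~\cite{source} equality comes from closing the path into a cycle. We keep a path and compare the binary digits of the indices at its two ends, read in opposite orders. This is the device of Lamport~\cite{Lamport} for reading a counter while it increases.

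All remaining tests are positive clauses. Each clause gets a path-like row, and all rows are attached to the columns in the same way, so that they can be contracted onto each other. This use of identically attached rows comes from Bonnet and Chang~\cite{BC3}. After these contractions we are left with a subdivided ladder, where~\cite{source} is left with a grid.

\section{A tailored satisfiability problem}\label{sec:tailored}

An instance of \textsc{Chain SAT} has variables $a_1,\dots,a_L$ ranging over $[0,m-1]$, a set of \emph{links} $J\subseteq[2,L]$, sets $Y_1,\dots,Y_L\subseteq[0,m-1]$, and \emph{clauses} $Q_1,\dots,Q_h\subseteq[L]$. Variable $a_p$ is \emph{true} if $a_p\in Y_p$. A solution is an assignment such that $a_{p-1}\le a_p$ for all $p\in J$, and every clause contains the index of a true variable.

\begin{lemma}\label{lem:chainsat}
A \textsc{Set Cover} instance with a universe of size $u$ can be turned in polynomial time into an equivalent \textsc{Chain SAT} instance with $L,h=O(u^2)$ and with $m$ polynomial in the input size.
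\end{lemma}

\begin{proof}
We may assume that the sets are distinct and that the budget $\kappa$ lies in $[u]$. Repeating some sets, list them as $S_0,\dots,S_{m-1}$, where $m=2^b$ is the next power of two. Then $b\le u$.

Create $\kappa$ runs of variables. Each run consists of
\[
f_1,\dots,f_b,\quad\text{one variable $v_e$ for each element $e$},\quad g_b,\dots,g_1,
\]
in this order, and consecutive variables of a run are linked. Number the bits from the most significant one. Declare $f_i$ true if its $i$th bit is~1, $g_i$ true if its $i$th bit is~0, and $v_e$ true if $e\in S_{v_e}$. Add the clause $f_i\vee g_i$ for each run and each $i\in[b]$. For each element $e$, add the clause formed by the $\kappa$ variables $v_e$.

Assignments that are constant on each run satisfy the links and the clauses $f_i\vee g_i$. Conversely, suppose a run satisfies these constraints. We show by induction that all its variables from $f_i$ to $g_i$ share their first $i$ bits. They share the first $i-1$ bits, so their $i$th bit is nondecreasing. The clause $f_i\vee g_i$ forbids this bit to go from 0 to 1, so it is constant. Hence all variables $v_e$ of a run name the same set. The remaining clauses say that the $\kappa$ named sets cover the universe.
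\end{proof}

\section{The transformation}\label{sec:reduction}

\textbf{Construction.} From a \textsc{Chain SAT} instance we build a graph $G$, starting with an edge $zz'$.

For $q\in[2L]$, add a \emph{column} $C_q=\{c_{q,a}:a\in[0,m-1]\}$ complete to $z$. Call $q$ \emph{linked} if it is even, or if $q=2p-1$ with $p\in J$. Add the set $X_q=\{x_{q,j}:j\in[0,m-1]\}$ if $q$ is linked, and $X_q=\{x_{q,0}\}$ otherwise, with
\[
N(x_{q,j})=\{c_{q,a}:a\ge j\}\cup\{c_{q-1,a}:a<j\}.
\]
The \emph{hub} of the variable $a_p$ is $H_p=\{c_{2p,a}:a\in Y_p\}$.

For each clause $Q$, add a \emph{row} with \emph{cells} numbered $1,\dots,4L+3$. For $p\in Q$, cell $4p$ is a single vertex, called a \emph{test}. Every other cell is a \emph{pair} of vertices. Let $P_1,\dots,P_g$ be the pairs of the row in order, with $P_i=\{\ell_i,r_i\}$. The row is completed as follows.
\begin{itemize}
\item Each pair $P_i$ gets a new vertex $\gamma_i$, its \emph{guard}, with $N(\gamma_i)=P_i$.
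\item There are \emph{targets} $t_0,\dots,t_g$, where $t_i$ is adjacent to those of $r_i,\ell_{i+1}$ that exist. If a test lies between $P_i$ and $P_{i+1}$, then $t_i$ is that test. Otherwise $t_i$ is a new vertex, called a \emph{free} target, and if $0<i<g$ we make $P_i$ complete to $P_{i+1}$.
\item Cell $j$ is complete to $z$ for every $j\equiv2\pmod4$. Cell $4p$ is complete to $H_p$ for every $p\in[L]$.
\end{itemize}
Let $k$ be $1+2L$ plus the total number of pairs. Thus $k\le1+2L+h(4L+3)$.

\subsection{The construction has twin-width at most 3}

\begin{lemma}\label{lem:width}
A 3-sequence of $G$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
\emph{Step 1: the columns.} Call \emph{classes} the sets $X_q$, the odd columns, and the sets $H_p$ and $C_{2p}\setminus H_p$, ignoring empty ones. Process their vertices in the following order: all $x_{q,0}$, all $c_{q,0}$, all $x_{q,1}$, all $c_{q,1}$, and so on. Merge each vertex with the part formed by the earlier vertices of its class, if any.

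The adjacency of two such vertices depends only on their classes and on which one comes first. Every other vertex of $G$ is homogeneous to each class. So a red edge can only join the processed part of some $X_q$ to the processed part of a class in $C_{q-1}\cup C_q$. There are at most three such classes, so red degrees are at most~3. At the end of this step, the classes inside columns have red degree at most~2.

\emph{Step 2: each row.} Contract every pair. The red edges of the row now form the path $t_0P_1t_1\cdots P_gt_g$. Every pair is adjacent to a free target. Merge its guard into the part of such a target, which creates no red edge.

Each free target is adjacent to exactly one odd cell. Treat the odd cells one at a time, merging each with its one or two free targets. When $P_i$ is treated, the neighbors of the growing part are among $P_{i-1},t_{i-1},t_i,P_{i+1}$, one of which it has already absorbed. A pair in an even cell has one red neighbor on each side, except on the side being treated, where it has at most two. Untreated odd cells and targets have at most two red neighbors. So red degrees are at most~3. Each row is now a red path with one part per cell.

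\emph{Step 3: merging the rows.} The edges leaving a row are black, and they depend only on the number of the cell. While there are two rows, merge their cells~1, then their cells~2, and so on. The edges leaving the rows stay black. The last merged cell has at most three red neighbors, and all other cells have at most two.

\emph{Step 4: the ladder.} Merge $H_p$ with $C_{2p}\setminus H_p$ for every $p$. The red neighbors of the new part are among $X_{2p}$, $X_{2p+1}$, and cell $4p$, which itself has red degree at most~3. Apart from the black edges at $z$, every edge now belongs to the path $X_1C_1\cdots X_{2L}C_{2L}$, belongs to the path of cells, or joins $C_{2p}$ to cell $4p$.

Grow one part from $\{z'\}$. For $p=1,\dots,L$, merge into it
\[
X_{2p-1},\ C_{2p-1},\ X_{2p},\ \text{cells }4p-3,\,4p-2,\,4p-1,\ C_{2p},\ \text{cell }4p,
\]
in this order. Finish with the last three cells and $z$. The growing part is adjacent only to $z$ and to the first remaining vertex of each path. Every vertex of the paths has at most three neighbors besides $z$, and $z$ has at most one red neighbor.
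\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
If the \textsc{Chain SAT} instance has a solution, then $G$ has a dominating set of size $k$ that is connected and total. If $G$ has a dominating set of size at most $k$, then the instance has a solution.
\end{lemma}

\begin{proof}
Given a solution, pick $z$ and all vertices $c_{2p-1,a_p}$ and $c_{2p,a_p}$. They dominate $z'$, the columns, and the sets $X_q$. In each row they also dominate some test $t_s$. In that row pick $\ell_i$ for $i\le s$ and $r_i$ for $i>s$, which dominates the guards and the other targets. A cell numbered $2$ modulo $4$ is complete to $z$, every odd cell is complete to such a cell, and every remaining pair is complete to an odd cell. We picked a vertex in every pair, so all pairs are dominated and the picked set is connected. It has $k\ge2$ vertices, so it is total as well.

Now let $D$ be a dominating set of size at most $k$. The closed neighborhoods of $z'$, of the vertices $x_{q,0}$, and of the guards are $k$ disjoint sets. So $D$ has one vertex in each of them and no other vertex. We may replace $z'$ by $z$, and then any $x_{q,0}\in D$ by $c_{q,0}$. Thus $D$ has exactly one vertex $c_{q,b_q}$ in each column. If $q$ is linked then $b_{q-1}\le b_q$, since otherwise $x_{q,b_{q-1}}$ is not dominated. Hence the assignment $a_p=b_{2p}$ respects the links.

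A row with $g$ pairs contains $g$ vertices of $D$. None of them is a target, and each dominates at most one of the $g+1$ targets. So some target is dominated from outside the row. It is the test in a cell $4p$, with $p$ in the clause, and $D$ meets $H_p$. Thus $a_p$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:chainsat}, \ref{lem:width}, and~\ref{lem:correct} give a PPT, with $k=O(u^4)$, from \textsc{Set Cover} to each of the three problems. Apply Theorem~\ref{thm:known}.
\end{proof}

\section{Membership in WK[1]}\label{sec:member}

For every $d$ there is a constant $f\ge1$ such that, in a graph of twin-width at most $d$, the set $V$ has $f|Z|$ traces on every nonempty set $Z$~\cite{source}. The next lemma is a standard consequence of Welzl's reweighting method~\cite{Welzl}, and we recall the argument.

\begin{lemma}\label{lem:welzl}
In a graph of twin-width at most $d$, one can find in polynomial time a vertex ordering in which every closed neighborhood is a union of $O_d(\log^2n)$ intervals.
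\end{lemma}

\begin{proof}
Give every vertex weight~1 and let $U=V$. While $r=|U|\ge2$, choose distinct $x,y\in U$ minimizing the weight of $N(x)\triangle N(y)$. Record the pair $xy$, double the weights in $N(x)\triangle N(y)$, and remove $x$ from $U$.

The doubled set carries a fraction $O_d(\log n/r)$ of the total weight. This is trivial if $r\le2f$. Otherwise sample $s=\lfloor(r-1)/f\rfloor$ vertices independently, proportionally to their weights. If the fraction exceeded $2\ln n/s$, a union bound would give a sample on which $U$ has $r>fs$ distinct traces, which is impossible.

The final total weight is therefore $2^{O_d(\log^2n)}$, and each vertex $v$ is doubled $O_d(\log^2n)$ times. The recorded pairs form a spanning tree in which $O_d(\log^2n)$ edges have exactly one end in $N(v)$. Take a depth-first ordering of this tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
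Hardness follows from Theorem~\ref{thm:hard}. If $n\ge2^k$, the $2^{O_d(k)}n$-time algorithm of~\cite{tww3} is polynomial. Otherwise Lemma~\ref{lem:welzl} describes each closed neighborhood with $O_d(k^3)$ bits. Build a machine with binary alphabet whose states store $n$ and these $n$ descriptions. It nondeterministically writes $k$ descriptions on its tape, and halts if and only if their intervals cover $[n]$. This takes $k^{O(1)}$ steps, so we have a PPT to the halting problem of Theorem~\ref{thm:known}.
\end{proof}

\section{Graphs of twin-width 2}\label{sec:two}

In this section $O(1)$ denotes an absolute constant. We show that a graph of twin-width at most~2 has a decomposition whose cuts are simple outside a few definable \emph{rectangles} $S\times T$.

\begin{definition}
A \emph{$c$-guide} is a rooted tree whose nodes are labeled by subsets of $V$. The root is $V$, the leaves have size at most~1, and every other node is the disjoint union of its one or two children. Each node $X$ comes with sets $R_X\subseteq V$ and $W_X\subseteq V\times V$ such that:
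\begin{enumerate}
\item[(G1)] $\mim(X)\le c$;
\item[(G2)] $W_X$ is a union of at most $c$ rectangles $S\times T$, where $S$ and $T$ are disjoint $c$-definable sets with $\mim(S,T)\le c$;
\item[(G3)] $X$ has $c$ traces on $R_X$;
\item[(G4)] for every $y\notin X$ there is $y'\in R_X$ such that $\adj(x,y)=\adj(x,y')$ for all $x\in X$ with $(x,y)\notin W_X$;
\item[(G5)] if $X'$ is a child of $X$, then $R_X\subseteq R_{X'}$ and $W_X\cap(X'\times X')\subseteq W_{X'}$.
\end{enumerate}
\end{definition}

Section~\ref{sec:algo} gives an algorithm that succeeds whenever a guide \emph{exists}. Sections~\ref{sec:tidy}--\ref{sec:guide} prove existence, and nothing in them has to be computed.

\subsection{Decomposing a graph that has a guide}\label{sec:algo}

Cuts of low rank have been described by connectivity or reachability in an auxiliary graph with few parameters by Grohe and Neuen~\cite{GN} and by Boja\'nczyk et al.~\cite{lowrank}. We use a variant of this idea that ignores the pairs in $W_X$.

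\begin{lemma}\label{lem:algo}
For every $c$ there are a constant $K$ and a polynomial-time algorithm that, given a graph admitting a $c$-guide, outputs a branch decomposition of mim-width at most $K$.
\end{lemma}

\begin{proof}
A \emph{signature} $\sigma$ consists of a set $Z$ of at most $c$ vertices, at most $c$ rectangles as in (G2) with union $W$, and a list of at most $c2^c$ vertices. Signatures can be enumerated in polynomial time, since $\mim(S,T)\le c$ can be tested by brute force.

For distinct $x,y$ with $(x,y)\notin W$, let $q_\sigma(x,y)$ be the first vertex $q$ of the list that has the same trace as $x$ on $Z$ and satisfies $(q,y)\notin W$. The digraph $D_\sigma$ on $V$ has the arc $x\to y$ if this $q$ does not exist or if $\adj(x,y)\ne\adj(q,y)$. Pairs in $W$ are never arcs. The \emph{pieces} of $\sigma$ are the strong components of $D_\sigma$. We always order pieces so that no arc goes from an earlier piece to a later one.

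\medskip\noindent\emph{Claim 1. If $L,L'$ are disjoint and $D_\sigma$ has no arc from $L$ to $L'$, then $\mim(L,L')\le c':=c^2+4^c$.}

Consider an induced matching with edges $x_iy_i$, where $x_i\in L$ and $y_i\in L'$. At most $c^2$ of the pairs $(x_i,y_i)$ lie in $W$. Suppose there are more than $4^c$ others. Then two of them, say with indices 1 and 2, are such that $x_1,x_2$ have the same trace on $Z$ and belong to the same first sides $S$ of rectangles. So $(x_2,y_1)\notin W$ and $q_\sigma(x_2,y_1)=q_\sigma(x_1,y_1)$. Neither pair is an arc, so $x_2y_1$ is an edge, a contradiction.

\medskip\noindent\emph{Claim 2. The nodes $X$ of a guide can be given signatures $\sigma_X$ such that no arc of $D_{\sigma_X}$ leaves $X$, and each piece of $\sigma_X$ inside $X$ lies within a piece of the parent's signature.}

We proceed from the root. Let $Y$ be the parent of $X$. Order $X$ linearly, following the order of the pieces of $\sigma_Y$. At the root use any order. By (G3), some $Z\subseteq R_X$ of size at most $c$ distinguishes all the traces of $X$ on $R_X$. Take the rectangles of $W_X$. Classify the vertices of $X$ by their trace on $Z$ and by the first sides $S$ containing them, and list the first vertex of each class, in order. This defines $\sigma_X$.

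Let $x\in X$ and $y\neq x$ with $(x,y)\notin W_X$. Then $q=q_{\sigma_X}(x,y)$ exists, belongs to $X$, is not later than $x$, and has the same trace as $x$ on $R_X$. If $y\notin X$, then (G4) gives
\[
\adj(x,y)=\adj(x,y')=\adj(q,y')=\adj(q,y).
\]
So no arc leaves $X$.

Suppose instead that $y\in X$ lies in a later piece of $\sigma_Y$ than $x$, hence than $q$. Then neither $(x,y)$ nor $(q,y)$ is an arc of $D_{\sigma_Y}$. By (G5), neither is in $W_Y$, and $x,q$ have the same trace on $R_Y$. Thus $q_{\sigma_Y}(x,y)=q_{\sigma_Y}(q,y)$, and $\adj(x,y)=\adj(q,y)$. So $x\to y$ is not an arc of $D_{\sigma_X}$. This proves the claim.

\medskip\noindent\emph{The algorithm.} Let $K=c+4c'$. A set $C$ is \emph{solved} once we have built a binary tree with leaf set $C$ in which every node $L$ satisfies $\mim(L)\le K$ in the whole graph. Singletons are solved.

Consider by increasing size all other pieces $C$, of all signatures, that satisfy $\mim(C)\le c+2c'$. For every two signatures $\sigma_1,\sigma_2$, look for a partition $C=C_1\cup C_2$, with one side possibly empty, such that
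\begin{itemize}
\item $C_i$ is a union of already solved pieces of $\sigma_i$, for $i=1,2$, and
\item $D_{\sigma_1}$ has no arc from $C_1$ to $C_2$.
\end{itemize}
This is a 2-SAT instance with one variable per vertex of $C$. Indeed, a piece of $\sigma_i$ that is unsolved or not contained in $C$ must avoid $C_i$, the vertices of any other piece must be on the same side, and arcs are implications.

If a partition exists, build a tree for each nonempty $C_i$ by adding the trees of its pieces one at a time, in order, and then join the results. By Claim~1 and~\eqref{eq:sub}, we have $\mim(C_i)\le c+3c'$, and each initial union $L$ of its pieces has $\mim(L)\le K$. So $C$ is solved. At the end, find a signature all of whose pieces are solved, and combine them in the same way into a tree for $V$.

It remains to show that every piece $C\subseteq X$ of $\sigma_X$ gets solved, since the signature of the root then allows the last step. We use induction from the leaves of the guide. Applying Claim~1 to the pieces of $X$ before $C$ and to those after $C$ gives $\mim(C)\le c+2c'$. Assume $|C|\ge2$. For each child $X_i$ of $X$, Claim~2 shows that $C\cap X_i$ is a union of pieces of $\sigma_{X_i}$, and these get solved by induction. If one of them equals $C$, we are done. Otherwise they are all solved before $C$ is considered, and the sets $C\cap X_i$ form a valid partition (with $C_2=\emptyset$ if there is only one child).
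\end{proof}

\subsection{Tidy 2-sequences}\label{sec:tidy}

We refer to $\cP_t$ as \emph{time} $t$, so parts split as time increases. A \emph{leaf} is now a part of red degree~1. A vertex \emph{separates} two parts if it lies in neither, is complete to one, and is anticomplete to the other.

A \emph{defect} is a pair of parts $\{P,Q\}$ that no vertex separates, such that either $PQ$ is a red edge, or there is a red path $PMQ$ in which $P$ is a leaf. This edge or path is the \emph{support} of the defect. Merging a defect creates no new red adjacency: a part homogeneous to both $P$ and $Q$ is homogeneous to $P\cup Q$.

\begin{lemma}\label{lem:tidy}
Every graph of twin-width at most 2 has a 2-sequence such that:
\begin{enumerate}
\item[(i)] if $\cP_t$ has a defect, then $\cP_{t-1}$ is obtained by merging a defect;
\item[(ii)] if $t>5$, the two parts of any defect of $\cP_t$ lie in one part of $\cP_{t-5}$.
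\end{enumerate}
\end{lemma}

\begin{proof}
Call a partition \emph{good} if it can be contracted to one part with red degree at most~2 throughout. We first show that merging a defect $\{P,Q\}$ preserves goodness. If the support has two edges, the new trigraph is isomorphic to the old one with the leaf $P$ deleted, and we are done. Suppose that $PQ$ is red. In each partition of a witnessing sequence, merge the parts containing $P$ and $Q$. When these parts are distinct, they are joined by a red edge and no vertex separates them. So the effect on the red graph is the contraction of an edge, which keeps the degrees at most~2. Removing repeated partitions gives the required sequence.

Next, when a defect is merged, the image of any other defect is a defect or a single part. Indeed, no separating vertex can appear, and a red edge stays red or is contracted. For a support $PMQ$ with leaf $P$, the only other defect that can contain $P$ is $\{P,M\}$. If $M$ is merged with $P$ or $Q$, the support becomes a red edge. Otherwise it remains a path of two edges, and $P$ remains a leaf.

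Now start from the singletons. If there is no defect, make any merge that preserves goodness. Otherwise merge an \emph{oldest} defect, that is, one that can be traced back through images of defects for the most steps. This gives (i). It also gives (ii), provided there are never more than five defects.

The partition $\cP_n$ has no defect. For $t<n$, let $Z_t$ be the part of $\cP_t$ created by the last merge. We claim that every support contains $Z_t$. Suppose a support at time $t$ avoids $Z_t$. Then it is also a support at time $t+1$. By downward induction it contains $Z_{t+1}$, which is therefore not one of the two merged parts. But the merged pair is a defect, and its support contains $Z_{t+1}$ too. So this pair consists of the two red neighbors of $Z_{t+1}$. One of them is in our support, a contradiction. Finally, in a graph of maximum degree~2, at most five paths with one or two edges contain a given vertex.
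\end{proof}

We fix such a sequence for the rest of the section.

\subsection{Fringes and clusters}

The construction in this subsection is that of Bonnet and Chang~\cite{BC2}, whose auxiliary parts we call clusters. It relies on a nestedness property that goes back to Heinrich et al.~\cite{HLPR}. We include proofs because we treat red 4-cycles differently and need some additional facts.

A red edge is \emph{inner} if both ends have red degree~2 and it lies in no red triangle. A \emph{lift} of an inner edge $AB$ at time $t$ is a red edge $A'B'$ at time $t+1$ with $A'\subseteq A$ and $B'\subseteq B$. There is at most one lift. Indeed, if $A$ is split, then $B$ keeps its other red neighbor, so one half of $A$ is homogeneous to $B$. A lift is not in a red triangle, since the third part would yield a second lift or a red triangle containing $AB$.

The \emph{history} of $AB$ follows the lifts as long as they are inner. It \emph{ends} at the first time when there is no lift, or the lift has an end that is a leaf. In the latter case fix such an end $F$, the same for the whole history. Call $F$ the \emph{fringe} of $AB$, and call the other end $D$ its \emph{stem}. Every vertex outside $F\cup D$ is homogeneous to $F$. If there is no fringe we set $F=\emptyset$.

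\begin{lemma}\label{lem:chains}
The traces of $B\setminus F$ on $A\setminus F$ form at most two chains under inclusion. In particular, $\mim(A\setminus F,B\setminus F)\le2$.
\end{lemma}

\begin{proof}
Along the history, each set split off from one end is homogeneous to what remains of the other end. When the history ends, either one remainder is $F$ or the remainders are homogeneous. So $(A\cup B)\setminus F$ can be ordered in such a way that each vertex is complete or anticomplete to the later vertices of the other side. Along this order, the traces of the ``complete'' vertices of $B\setminus F$ decrease, and those of the ``anticomplete'' ones increase.
\end{proof}

The fringes of the inner edges at a given time are disjoint. Otherwise two edges $PQ,PQ'$ would have fringes $F'\subseteq F\subseteq P$, with the history of $PQ'$ ending no earlier than that of $PQ$. When the latter ends, $F$ would have a red neighbor in $Q$ and another in $Q'$, although it is a leaf.

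The \emph{core} $P^*$ of a part $P$ at time $t$ is $P$ minus the fringes of the inner edges at time $t$. Cores and fringes are the \emph{blocks}, and they partition $V$. If $A'B'$ is an inner lift of $AB$, then
\begin{equation}\label{eq:core}
(B')^*\subseteq B^*,
\end{equation}
because a fringe at time $t$ is, at time $t+1$, still a fringe or a leaf, and $B'$ is not a leaf.

A part \emph{owns} its core, as well as the fringes whose stems it contains. A \emph{bag} is a component of the red graph after the inner edges are deleted. It has at most three parts, and at most one non-leaf unless it is a triangle. The \emph{cluster} of a bag is the possibly empty set of vertices owned by its parts. We write $\cl(P)$ for the cluster of the bag of $P$. An ordered inner edge $(A,B)$ is a \emph{port} of $\cl(A)$, with \emph{head} $B$. A cluster has at most two ports. Clusters are always understood together with their bag and time.

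\begin{lemma}\label{lem:nested}
Each bag $\beta$ at time $t+1$ can be assigned a \emph{parent} bag at time $t$ whose cluster contains that of $\beta$. Every non-leaf of $\beta$ is contained in a part of the parent bag. A bag has at most four children.
\end{lemma}

\begin{proof}
For $P\in\cP_{t+1}$, let $\hat P$ be the part of $\cP_t$ containing it. Call $P$ \emph{terminal} if it is the fringe of a history ending at time $t+1$. Terminal parts are leaves, and their stems are non-terminal parts of the same bag. So the non-terminal parts of $\beta$ form a nonempty connected set. A red edge $PQ$ in this set is not the lift of an inner edge, so $\hat P$ and $\hat Q$ are in the same bag. Hence all $\hat P$, for $P\in\beta$ non-terminal, lie in one bag, which we take as the parent. A bag splits into at most four parts, so it has at most four children.

Let $x$ be owned by $Q\in\beta$. Suppose first that $x$ is in a fringe at time $t$. If its history continues with an inner edge, then $\hat Q$ owns $x$ at time $t$, and $Q$ is not a leaf. Otherwise $Q$ is this fringe and $\hat D$ owns $x$, where $D\in\beta$ is the stem.

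Suppose now that $x$ is in no fringe at time $t$, and let $x\in P\in\cP_{t+1}$. Then $\hat P$ owns $x$. Either $P=Q$ and this part is not terminal, or $x$ is in the fringe of the inner edge $PQ$. In the latter case $PQ$ is not the lift of an inner edge, so $\hat P$ is in the bag of $\hat Q$, and $Q$ is not a leaf. In all cases the owner of $x$ at time $t$ is in the parent bag.
\end{proof}

\begin{lemma}\label{lem:boundary}
At any time the following hold.
\begin{enumerate}
\item[(i)] Two blocks in different clusters have $O(1)$ traces on each other, unless they are the cores of the ends of an inner edge.
\item[(ii)] For a cluster $X$, the vertices outside $X$ and outside the cores of the heads of its ports have $O(1)$ traces on $X$. Moreover, $\mim(X)=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cores in different clusters are homogeneous unless their parts form an inner edge. A fringe $F$ owned by $Q$ has a single trace on every other block outside $Q$. A block inside $Q$ but in another cluster is a fringe $F'$ owned by the other red neighbor of $Q$, and then $F'$ has a single trace on $F$. This proves~(i).

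The cluster $X$ meets $O(1)$ parts. These parts and their red neighbors contain $O(1)$ blocks, to which (i) applies. Any other vertex is homogeneous to each part meeting $X$. This bounds the number of traces, and Lemma~\ref{lem:chains} then bounds $\mim(X)$.
\end{proof}

\subsection{Covering an inner edge by a definable rectangle}

The cores of an inner edge may have many traces on each other. We now confine this to a rectangle that can be guessed from a constant number of vertices. This is where we use Lemma~\ref{lem:tidy}.

\begin{lemma}\label{lem:rectangle}
For every port $(A,B)$ at time $t$, there are disjoint $O(1)$-definable sets $S,T$ such that:
\begin{enumerate}
\item[(i)] $A^*\setminus S$ has $O(1)$ traces on $B^*$, and $B^*\setminus T$ has $O(1)$ traces on $A^*$;
\item[(ii)] $\mim(S,T)\le8$;
\item[(iii)] no cluster at time $t+5$ or later meets both $S$ and $T$.
\end{enumerate}
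\end{lemma}

\begin{proof}
Let $F_0$ be the fringe of $AB$, and let $s=t+5$. If the history ends by time $s$, then $(A\setminus F_0,B\setminus F_0)$ arises from a homogeneous pair by adding at most five sets, each homogeneous to the current other side. The two sides then have $O(1)$ traces on each other, and we take $S=T=\emptyset$.

Otherwise let $A_sB_s$ be the inner edge of the history at time $s$. It extends to a red path $A^+A_sB_sB^+$ on four distinct parts. Put $A'=A_s\setminus F_0$ and $B'=B_s\setminus F_0$. At most five sets were split off since time $t$, each homogeneous to the remaining other side. So it suffices to prove (i) with $A',B'$ in place of $A^*,B^*$. We construct $T$, and $S$ is defined symmetrically.

\medskip\noindent\emph{Separating vertices.} By Lemma~\ref{lem:tidy}(ii), some vertex $w$ separates $A_s$ and $B_s$.

Let $\mathcal F$ consist of the fringes at time $s$ contained in $B_s\cup A^+$, together with $A^+$ if it is a leaf. Then $|\mathcal F|\le4$. Each $F\in\mathcal F$ is a leaf at some time $r\ge s$: the end of its history, or $r=s$ for the leaf $A^+$. Let $D_F$ be its red neighbor at time $r$, and let $E_F$ be the other red neighbor of $D_F$, if there is one. We claim that some vertex $w_F$ then separates $F$ and $E_F$.

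Suppose not, so that $\{F,E_F\}$ is a defect. Let first $F$ be a fringe. The step from $\cP_r$ to $\cP_{r-1}$ merges a defect. Either $F$ stays a leaf, or it is merged with $D_F$, or it is merged with $E_F$ and $D_F$ becomes a leaf. In no case is $FD_F$ the lift of an inner edge, a contradiction.

Let now $F$ be the leaf $A^+$, so that $E_F=B_s$. Going from $\cP_s$ to $\cP_t$, this leaf takes part in a merge, by Lemma~\ref{lem:tidy}(ii). Until then the defect persists, so only defects are merged and $A^+$ remains a leaf. It is thus merged with the part containing $A_s$ or the part containing $B_s$. Afterwards the part containing $A_s$ is a leaf. This is impossible, since the history is inner at all times in $[t,s]$. The claim follows.

\medskip\noindent\emph{The set $T$.} Given a chain of sets and a set $N$, two elements suffice to distinguish $N$ from all other members of the chain. Take an element of $N$ missing from the largest member strictly contained in $N$, and an element outside $N$ in the smallest member not contained in $N$, when these members exist.

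All vertices of $F\in\mathcal F$ have the same trace $N_F$ on $A'\setminus D_F$. By Lemma~\ref{lem:chains} and the previous paragraph, there is a set $\Pi\subseteq A'$ of at most 24 vertices such that, for all $y\in B'$ and $F\in\mathcal F$:
\begin{itemize}
\item if $y$ is not mixed on $\Pi$, then it is not mixed on $A'$;
\item if $N(y)$ agrees with $N_F$ on $\Pi\setminus D_F$, then it does so on $A'\setminus D_F$.
\end{itemize}
Let $M_F$ be the set of all vertices having the same trace as the vertices of $F$ on $(\Pi\setminus D_F)\cup\{w_F\}$, where $w_F$ is omitted if $E_F$ does not exist. Then $M_F$ contains $F$ and avoids $E_F$. Let $T$ be the set of vertices that are mixed on $\Pi$, have the same adjacency to $w$ as $B_s$, and lie in no $M_F$. This set is 29-definable.

A vertex of $B'\setminus T$ is not mixed on $A'$, or belongs to some $M_F$. Let $y\in B'\cap M_F$. Its trace on $A'\setminus D_F$ is $N_F$. If $D_F$ meets $A'$, then $D_F\subseteq A_s$, so $F=F_0$ or $F\subseteq A^+$. Then $y$ is outside $F$, $D_F$, and $E_F$, and is therefore homogeneous to $D_F$. Hence $B'\cap M_F$ has two traces on $A'$. This proves~(i).

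The vertex $w$ excludes $A_s$ from $T$, and no vertex outside $A^+\cup A_s\cup B_s$ is mixed on $\Pi$. So $T\subseteq B_s\cup A^+$, and symmetrically $S\subseteq A_s\cup B^+$. In particular $S$ and $T$ are disjoint. Because we removed the sets $M_F$, both lie in cores of non-leaves at time $s$. Any two of these non-leaves are homogeneous or form an inner edge, so Lemma~\ref{lem:chains} gives (ii). They also lie in distinct bags. This gives (iii) at time $s$, and at later times by Lemma~\ref{lem:nested}.
\end{proof}

\subsection{Existence of a guide}\label{sec:guide}

\begin{lemma}\label{lem:guide}
There is a constant $c$ such that every graph of twin-width at most 2 has a $c$-guide.
\end{lemma}

\begin{proof}
A port at time $t$ is \emph{new} if its edge is not the lift of an inner edge. By Lemma~\ref{lem:nested}, a port $(A,B)$ is new exactly when $\cl(A)$ and $\cl(B)$ have the same parent. There are $O(1)$ new ports at each time. Indeed, one end of a new port must be equal or red-adjacent to one of the two parts merged in $\cP_{t-1}$. Fix a rectangle from Lemma~\ref{lem:rectangle} for every new port.

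Every port arises, by zero or more lifts, from a unique new port $(A_0,B_0)$ at some time $t_0$. We call $o=(B_0,t_0)$ its \emph{origin}. Let $H_o=B_0^*$, let $Y_o$ be the parent of $\cl(B_0)$, and let $W_o$ be the union of the rectangles of the at most two new ports with head $B_0$ at time $t_0$. There is a set $\Lambda_o\subseteq H_o$ of size $O(1)$ with the following property.
\begin{quote}
$(*)$\quad Every $y\in H_o$ has a representative $y'\in\Lambda_o$ such that $\adj(x,y)=\adj(x,y')$ for all $x\in Y_o\setminus\cl(B_0)$ with $(x,y)\notin W_o$.
\end{quote}
To see this, note that $Y_o\setminus\cl(B_0)$ consists of $O(1)$ blocks at time $t_0$. By Lemma~\ref{lem:boundary}(i), $H_o$ has $O(1)$ traces on each of them, except the cores $A^*$ of new ports $(A,B_0)$. For such a port, with rectangle $S\times T$, classify $y$ by its membership in $T$, and then by its trace on $A^*$ if $y\notin T$, or on $A^*\setminus S$ if $y\in T$. This gives $O(1)$ classes by Lemma~\ref{lem:rectangle}(i). Let $\Lambda_o$ contain one vertex from each class of the common refinement of all these classifications.

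\medskip\noindent\emph{The tree.} Take the tree of clusters from Lemma~\ref{lem:nested}. Its root is $V$, and its leaves are singletons or empty. If a cluster at time $t-1$ has children $X_1,\dots,X_j$, insert the nodes $X_1\cup\dots\cup X_i$ for $1<i<j$, so that the tree becomes binary. Every non-root node $U$ is a union of at most four sibling clusters at some time $t$, its \emph{constituents}. Let $\mathcal O(U)$ be the set of origins of their ports. Define
\[
R_U=V\setminus\Bigl(U\cup\bigcup_{o\in\mathcal O(U)}(H_o\setminus\Lambda_o)\Bigr).
\]
Let $W_U$ be the union of the sets $W_o$ for $o\in\mathcal O(U)$, and of the rectangles of all ports that are new at a time in $[t-5,t]$. At the root take $R_V=W_V=\emptyset$.

Conditions (G1) and (G2) follow from Lemmas~\ref{lem:boundary} and~\ref{lem:rectangle}. We check the others for a non-root node $U$ at time $t$. For $i<t$, let $Y^i$ be the cluster at time $i$ above $U$ in the tree. By Lemma~\ref{lem:nested}, each $o=(B_0,t_0)\in\mathcal O(U)$ satisfies
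\begin{equation}\label{eq:origin}
H_o\subseteq Y_o=Y^{t_0-1},\qquad\text{and}\qquad \cl(B_0)\cap Y^{t_0}=\emptyset\ \text{ if }t_0<t.
\end{equation}
For the second statement, observe that $Y^{t_0}=\cl(A_0)$, where $(A_0,B_0)$ is the corresponding new port.

\medskip\noindent\emph{Condition (G3).} Let $X$ be a constituent, and let $(A,B)$ be a port of $X$ with origin $o$. By~\eqref{eq:core} we have $B^*\subseteq H_o$, so $R_U\cap B^*\subseteq\Lambda_o$. By Lemma~\ref{lem:boundary}(ii), $R_U$ has $O(1)$ traces on $X$. Hence $U$ has $O(1)$ traces on $R_U$.

\medskip\noindent\emph{Condition (G4).} The sets $H_o$ for $o\in\mathcal O(U)$ are pairwise disjoint. For equal times they lie in different parts. For times $t_0<t_1$, by~\eqref{eq:origin}, one of them avoids $Y^{t_0}$ and the other is contained in $Y^{t_1-1}\subseteq Y^{t_0}$.

Let $y\notin U$. If $y\in R_U$, take $y'=y$. Otherwise $y\in H_o$ for some $o=(B_0,t_0)\in\mathcal O(U)$. We have $U\subseteq Y_o\setminus\cl(B_0)$. For $t_0<t$ this follows from~\eqref{eq:origin}. For $t_0=t$ it holds because $\cl(B_0)$ contains $y$ and so is not a constituent. Together with disjointness, this gives $\Lambda_o\subseteq R_U$. Since $W_o\subseteq W_U$, property $(*)$ provides $y'$.

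\medskip\noindent\emph{Condition (G5).} Let $X$ be the parent node of $U$. If $X$ is an inserted node, its constituents include those of $U$, so $R_X\subseteq R_U$. Otherwise $X=Y^{t-1}$. An origin in $\mathcal O(U)$ with $t_0<t$ belongs to $\mathcal O(X)$, and one with $t_0=t$ has $H_o\subseteq X$. Again $R_X\subseteq R_U$.

Finally, let $S\times T$ be a rectangle of $W_X$, coming from a port that is new at time $t_0\le t$. If $t_0\ge t-5$, it is also a rectangle of $W_U$. Otherwise $t-1\ge t_0+5$. By Lemma~\ref{lem:rectangle}(iii), the cluster $Y^{t-1}\supseteq U$ does not meet both $S$ and $T$, so the rectangle avoids $U\times U$.
\end{proof}

Theorem~\ref{thm:two} follows from Lemmas~\ref{lem:algo} and~\ref{lem:guide}.

\end{document}
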